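\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ini}{in}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
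\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FT}{\mathfrak{F}}

\begin{document}

\title[Purity for non-reduced plane curves]{Purity for graded Hilbert schemes of non-reduced plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a quasi-homogeneous polynomial in two variables, with repeated factors allowed, which is monic in one variable after a graded change of coordinates. We prove that the Hilbert schemes of graded ideals containing $f$ have pure Tate cohomology. We deduce the same for the compactly supported cohomology of the relative Hilbert scheme of the curves with leading form $f$. For homogeneous $f$, the Betti numbers are dimensions of invariants in symmetric group representations attached to a reduced curve. This is partial progress on a purity question of Huang, Jiang and Oblomkov, which concerns the ordinary cohomology of the same relative Hilbert scheme and is not settled here.
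\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $f\in\CC[x,y]$ be quasi-homogeneous, and let $X_N(f)$ be the Hilbert scheme of length $N$ subschemes of the curve $f=0$ that are supported at the origin. For the torus knot singularities $y^p=x^q$ these varieties are paved by affine spaces \cite{ORS}, so their cohomology is pure. Garner and Kivinen \cite{GK} identified Hilbert schemes of plane curves with generalised affine Springer fibres, for which Goresky, Kottwitz and MacPherson \cite{GKM} had proved a purity theorem in the equivalued case. That theorem has a regularity hypothesis, which makes the fixed loci of the scaling action smooth. The hypothesis fails when $f$ has a repeated factor, and the fixed loci can then be singular.

Huang, Jiang and Oblomkov ask in \cite[Question 11.2]{HJO2} whether, for the fat node $f=x^uy^v$, the varieties $X_N(f)$ have affine pavings, or at least pure cohomology concentrated in even degrees. Purity and evenness also form part of their conjecture \cite[Conjecture 1.12]{HJO1} in the setting of torus knot singularities. This paper extends two purity statements from reduced curves to a class of non-reduced curves which contains all fat nodes, all unions of concurrent lines with arbitrary multiplicities, and all thickenings $(y^p-x^q)^m$.

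The first statement concerns the fixed locus $X_N^{\mathrm{gr}}(f)\subset X_N(f)$, which parametrises graded ideals. We show that its odd cohomology vanishes and that its $2k$th cohomology is a sum of copies of $\QQ(-k)$ (Theorem \ref{thm:graded}). The second concerns the variety
\[
\cH_N(f)=\{(I,F)\mid I\in\Hilb^N(\Aff^2),\ F\in I,\ F=f+\text{terms of lower degree}\},
\]
which retracts onto $X_N(f)$. We show that its compactly supported cohomology has the same form (Theorem \ref{thm:total}). By dimensional reduction, this is a purity theorem for critical cohomology. When $f$ is a product of $n$ linear forms with multiplicities $\mathbf m$, we identify both cohomologies with the $S_{\mathbf m}$-invariants in representations of $S_n$ that do not depend on $f$ (Theorem \ref{thm:inv} and Corollary \ref{cor:betti}).

These results fall short of the question in \cite{HJO2}. That question is about $\Ho^*(X_N(f))\cong\Ho^*(\cH_N(f))$, and Poincar\'e duality is not available to pass from $\Ho^*_c$ to $\Ho^*$ on the possibly singular variety $\cH_N(f)$. What we do obtain for $X_N(f)$ is that purity and evenness are equivalent, and that either one forces the cohomology to be of Tate type (Corollary \ref{cor:equiv}).

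The proof realises each graded Hilbert scheme as a fibre of a proper map from a smooth variety to the space of representations of a cyclic quiver equipped with a covector. The fibres we need lie over the open set where the covector is cyclic. An equivariant simple perverse sheaf that is nonzero on this set is constant in the direction of the covector. A Fourier transform then shows that the relevant summands of the direct image also occur in the direct images attached to flags of subrepresentations, whose fibres are easy to control. A parity argument makes this comparison compatible with Hodge structures.

Several of the techniques come from earlier work. The lattice description of the Hilbert scheme is a graded form of the one in \cite{GK}. For the usual Hessenberg varieties in type $A$, affine pavings are due to Tymoczko \cite{Tym}, and the invariant cycle formula for regular elements is due to Brosnan and Chow \cite{BrCh}. B\u{a}libanu and Crooks \cite{BaCr} proved that formula by means of the Fourier transform, and we adapt their strategy to allow a cyclic grading and a covector. Sheaves on pairs consisting of a matrix and a vector were studied by Finkelberg and Ginzburg \cite{FG}. The use of contracting slices goes back to Springer \cite{Spr} and to De Concini, Lusztig and Procesi \cite{DLP}, and the Fourier transform of flag complexes for quivers to Lusztig \cite{Lus}.

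\section{Hilbert schemes and critical cohomology}

All varieties are complex and carry their reduced structure, and cohomology has rational coefficients. A graded mixed Hodge structure $H^*$ is \emph{pure} if $H^j$ has weight $j$ for every $j$. It is \emph{pure Tate} if $H^j=0$ for odd $j$ and $H^{2k}$ is a direct sum of copies of $\QQ(-k)$ for every $k$. We use the following standard facts.
\begin{enumerate}
\item[(P1)] Suppose that $Z$ has a finite filtration by closed subvarieties whose successive differences $Z_i$ have pure Tate compactly supported cohomology. Then $\Ho_c^*(Z)\cong\bigoplus_i\Ho_c^*(Z_i)$ is pure Tate, since all connecting maps vanish by parity.
\item[(P2)] If $Z'\to Z$ is a Zariski locally trivial bundle with fibre $\Aff^c$, then $\Ho^j_c(Z')\cong\Ho_c^{j-2c}(Z)(-c)$.
\item[(P3)] Let $\Gm$ contract an affine variety $S$ to a point $s$, and let $\pi\colon Z\to S$ be proper and equivariant. Then restriction $\Ho^*(Z)\to\Ho^*(\pi^{-1}(s))$ is an isomorphism \cite{Spr}. If $Z$ is smooth and quasi-projective, the attracting sets of the components of $Z^{\Gm}$ are affine space bundles over these components, and are the successive differences of a filtration of $Z$ by closed subvarieties \cite{BB,HRV}.
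\end{enumerate}

Fix coprime positive integers $p$ and $q$, and grade $R=\CC[x,y]$ by $\deg x=p$ and $\deg y=q$. Let $f\in R$ be nonzero and homogeneous of degree $D>0$. Throughout the paper we assume that
\begin{equation}\label{hyp}
xy\nmid f\qquad\text{or}\qquad\min(p,q)=1.
\end{equation}
If $q=1$, a general substitution $x\mapsto x+cy^p$ makes $f$ prime to $x$, and similarly with the variables exchanged. So after a graded change of coordinates, an exchange of the variables if necessary, and a rescaling, we may write
\begin{equation}\label{monic}
f=y^n+\sum_{j=1}^{d}c_jx^{qj}y^{n-pj},\qquad d=\lfloor n/p\rfloor,\quad D=nq.
\end{equation}
These operations do not change the varieties defined below. We identify the set of polynomials \eqref{monic} with $\Aff^d$.

\begin{definition}
Let $h\colon\ZZ\to\ZZ_{\geq0}$ have finite sum $N$. Let $G_h\subset\Hilb^N(\Aff^2)$ be the variety of graded ideals $J$ with $\dim(R/J)_k=h(k)$ for all $k$, and put
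\[
G_h(f)=\{J\in G_h\mid f\in J\},\qquad X_N^{\mathrm{gr}}(f)=\coprod_{h}G_h(f).
\]
Writing $R_{<D}=\bigoplus_{k<D}R_k$, we define
\[
\cH_N(f)=\{(I,g)\in\Hilb^N(\Aff^2)\times R_{<D}\mid f+g\in I\}.
\]
\end{definition}

The nonempty $G_h$ are smooth, projective and irreducible \cite{Ev}. They are the components of the fixed locus for the action of $\Gm$ on $\Hilb^N(\Aff^2)$ induced by $(x,y)\mapsto(t^px,t^qy)$. Let $t\in\Gm$ act on $R_k$ by $t^{D-k}$. Then $\Gm$ acts on $\cH_N(f)$, and the map $\cH_N(f)\to\Sym^N(\Aff^2)\times R_{<D}$ is proper and equivariant. Its target is contracted to the origin, over which the fibre is $X_N(f)$. By (P3),
\[
\Ho^*(\cH_N(f))\cong\Ho^*(X_N(f)).
\]

\begin{remark}\label{rem:dimred}
Let $\mathcal V$ be the tautological bundle on $\Hilb^N(\Aff^2)$, with fibre $R/I$ at $I$. On the smooth variety $M=\operatorname{Tot}(\mathcal V^\vee)\times R_{<D}$, consider the function $w(I,\phi,g)=\phi(f+g)$. Davison's dimensional reduction theorem \cite[Theorem A.1]{Dav}, applied locally on the base, identifies the critical cohomology $\Ho^*_c(M,\varphi_w\QQ)$ with $\Ho_c^*(\cH_N(f))$, up to a shift and a Tate twist. This interpretation is not used in the proofs.
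\end{remark}

We next describe $G_h(f)$ in terms of linear algebra. For a finite-dimensional $\ZZ/p$-graded vector space $V=\bigoplus_iV_i$, put
\[
G=\prod_i\GL(V_i),\qquad E=\{Y\in\End(V)\mid YV_i\subset V_{i+q}\text{ for all }i\}.
\]
The trace form identifies $E^*$ with the space of endomorphisms of degree $-q$.

\begin{definition}
A \emph{Hessenberg bundle} in a representation $\mathbb E$ of $G$ is a $G$-stable vector subbundle $\cE\subset\cB\times\mathbb E$, where $\cB$ is a partial flag variety of $G$. We write $\pi_\cE\colon\cE\to\mathbb E$ for the projection, which is proper, and set $K_\cE=R\pi_{\cE*}\QQ$. The annihilator $\cE^\perp\subset\cB\times\mathbb E^*$ is a Hessenberg bundle in $\mathbb E^*$.
\end{definition}

Now take $V$ to be the span of $1,y,\ldots,y^{n-1}$, where $y^j$ has degree $jq$ modulo $p$. Identify $V$ with $\CC[y]/(f(1,y))$, and let $Y_f\in E$ be multiplication by $y$. Let $i_0$ be the class of $(n-1)q$, let $W=V_{i_0}^*\subset V^*$, and let $\tau\in W$ be the coefficient of $y^{n-1}$. Define the open set
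\[
U=\{(Y,\eta)\in E\oplus W\mid \eta,\eta Y,\ldots,\eta Y^{n-1}\text{ is a basis of }V^*\}.
\]
The matrix $(\tau(Y_f^{a+b}\cdot1))_{0\leq a,b<n}$ has zeros above the antidiagonal and ones on it, so $(Y_f,\tau)\in U$.

\begin{lemma}\label{lem:U}
The map $G\times\Aff^d\to U$, $(g,f)\mapsto g\cdot(Y_f,\tau)$, is an isomorphism. The resulting projection $\chi\colon U\to\Aff^d$ records the characteristic polynomial of $Y$.
\end{lemma}
\begin{proof}
Let $(Y,\eta)\in U$. The covector $\eta Y^j$ lies in $V^*_{i_0-jq}$, so $\eta Y^n$ is a combination of the covectors $\eta Y^{n-pj}$ with $j\geq1$. Hence the characteristic polynomial of $Y$ is $f(1,T)$ for a unique $f\in\Aff^d$. A unique $g\in G$ carries the basis $(\tau Y_f^j)_{j<n}$ to the basis $(\eta Y^j)_{j<n}$. By the Cayley--Hamilton theorem it carries $Y_f$ to $Y$. Both $f$ and $g$ depend algebraically on $(Y,\eta)$.
\end{proof}

\begin{proposition}\label{prop:model}
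Suppose that $G_h(f)$ is nonempty for some $f\in\Aff^d$. There is a Hessenberg bundle $\cE_h$ in $E\oplus W$ with the following properties.
\begin{enumerate}
\item For every $f\in\Aff^d$, the fibre of $\pi_{\cE_h}$ over $(Y_f,\tau)$ is isomorphic to $G_h(f)$.
\item The $E^*$-component of every vector in $\cE_h^\perp$ is nilpotent.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $A=R/(f)$ and $A'=A[x^{-1}]$. The ring $A$ is free over $\CC[x]$ with basis $1,y,\ldots,y^{n-1}$. Setting $x=1$ identifies $A'_k$ with $V_{\bar k}$, where $\bar k$ is the class of $k$ modulo $p$. Multiplication by $x$ becomes the identity, and multiplication by $y$ becomes $Y_f$. A graded $R$-submodule $J\subset A'$ is therefore a family of subspaces $J_k\subset V_{\bar k}$ such that
\[
J_k\subset J_{k+p},\qquad Y_fJ_k\subset J_{k+q}.
\]

Let $\tilde\tau\colon A'\to\CC[x^{\pm1}]$ be the coefficient of $y^{n-1}$. The matrix $(\tilde\tau(y^{a+b}))_{0\leq a,b<n}$ has entries in $\CC[x]$ and determinant $\pm1$. Consequently
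\[
A=\{u\in A'\mid\tilde\tau(y^au)\in\CC[x]\text{ for }0\leq a<n\},
\]
and an $R$-submodule $J$ lies in $A$ if and only if $\tilde\tau(J)\subset\CC[x]$. The map $\tilde\tau$ has degree $-(n-1)q$. So for graded $J$, this condition says that $\tau(J_k)=0$ for all $k<(n-1)q$ with $\bar k=i_0$. Since these subspaces are nested, it is equivalent to $\tau(J_{k_0})=0$, where $k_0=(n-1)q-p$.

The numbers $d_k=\dim A_k-h(k)$ do not depend on $f$. They vanish for $k\ll0$ and equal $\dim V_{\bar k}$ for $k\gg0$. Let $\cB$ be the partial flag variety of families $(J_k)$ with $J_k\subset J_{k+p}$ and $\dim J_k=d_k$, and put
\[
\cE_h=\{(J,Y,\eta)\mid YJ_k\subset J_{k+q}\text{ for all }k,\ \eta(J_{k_0})=0\}.
\]
The conditions are linear in $(Y,\eta)$ and $G$ is transitive on $\cB$, so $\cE_h$ is a Hessenberg bundle. The preceding discussion proves (1).

For (2), fix $J\in\cB$. Choose a decomposition $V=\bigoplus_{k\in\ZZ}V^{(k)}$ with $J_k=V^{(k)}\oplus J_{k-p}$ for all $k$. The conditions on $Y$ define the sum of the spaces $\Hom(V^{(k)},V^{(l)})$ with $l\equiv k+q\pmod p$ and $l\leq k+q$. Its annihilator in $E^*$ is the sum of the spaces $\Hom(V^{(l)},V^{(k)})$ with $l\equiv k+q\pmod p$ and $l>k+q$. All such maps strictly lower the $\ZZ$-degree, so they are nilpotent.
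\end{proof}

\section{Purity}

In the first four lemmas of this section, $V$ is an arbitrary finite-dimensional $\ZZ/p$-graded vector space.

\begin{lemma}\label{lem:nilp}
Let $\cE$ be a Hessenberg bundle in $E$, and let $Y\in E$ be nilpotent. Then $\Ho^*(\pi_\cE^{-1}(Y))$ is pure Tate.
\end{lemma}
\begin{proof}
Choose a homogeneous Jordan basis for $Y$. On a chain $v_1,\ldots,v_\ell$ with $Yv_j=v_{j+1}$ and $Yv_\ell=0$, define
\[
Hv_j=(2j-\ell-1)v_j,\qquad Y^-v_{j}=(j-1)(\ell-j+1)v_{j-1}.
\]
Then $(Y,H,Y^-)$ is an $\mathfrak{sl}_2$-triple whose members have degrees $q$, $0$ and $-q$. Taking the degree $q$ part of $\End(V)=[Y,\End(V)]\oplus\ker\ad Y^-$ gives
\begin{equation}\label{slice}
E=[Y,\operatorname{Lie}G]\oplus(E\cap\ker\ad Y^-).
\end{equation}
Put $S=Y+(E\cap\ker\ad Y^-)$.

Let $z$ be a cocharacter of $G$ acting by a scalar on each chain, with different weights on different chains. It centralises the triple. For a large integer $M$ put $\gamma(t)=t^{-MH}z(t)$, and let $\Gm$ act on $E$ by
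\[
t*Y'=t^{2M}\gamma(t)Y'\gamma(t)^{-1}.
\]
This action fixes $Y$ and preserves $S$. The eigenvalues of $\ad H$ on $\ker\ad Y^-$ are nonpositive, so for large $M$ the action contracts $S$ to $Y$. It lifts to $Z=\pi_\cE^{-1}(S)$, with $t$ acting on the flag variety through $\gamma(t)$. For large $M$ the weights of $\gamma$ on $V$ are distinct, so $Z$ has finitely many fixed points.

By \eqref{slice} and $G$-equivariance, $\pi_\cE$ is transverse to $S$ at each point of $\pi_\cE^{-1}(Y)$. The locus of transversality in $Z$ is open and $\Gm$-stable. Since $\pi_\cE$ is proper, every orbit in $Z$ has a limit in $\pi_\cE^{-1}(Y)$, so this locus is all of $Z$. Thus $Z$ is smooth, and by (P3) it is paved by affine spaces. By (P1) and Poincar\'e duality, $\Ho^*(Z)$ is pure Tate. By (P3) again, it is isomorphic to $\Ho^*(\pi_\cE^{-1}(Y))$.
\end{proof}

Let $\mathbf e=(e_1,\ldots,e_l)$ be a sequence of dimension vectors whose sum is the dimension vector of $V$. Consider graded flags $0=F_0\subset\cdots\subset F_l=V$ in which $F_j/F_{j-1}$ has dimension vector $e_j$. The variety
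\[
\cS_{\mathbf e}=\{(F,Y)\mid YF_j\subset F_j\text{ for all }j\}
\]
is a Hessenberg bundle in $E$. Splitting the flag shows that
\[
\cS_{\mathbf e}^\perp=\{(F,\xi)\mid\xi F_j\subset F_{j-1}\text{ for all }j\}.
\]

\begin{lemma}\label{lem:stable}
Every fibre of $\cS_{\mathbf e}\to E$ has pure Tate cohomology.
\end{lemma}
\begin{proof}
Let $Y\in E$, and write $V=\bigoplus_aV^a$ for the decomposition into generalised eigenspaces of $Y^p$. Each $V^a$ is graded and $Y$-stable, and every $Y$-stable subspace is the sum of its intersections with the $V^a$. The fibre over $Y$ is therefore a finite disjoint union of products of fibres of the same kind for the spaces $V^a$.

For $a=0$, Lemma \ref{lem:nilp} applies. For $a\neq0$ the operator $Y$ is invertible on $V^a$. Since $q$ generates $\ZZ/p$, taking the degree zero part identifies graded $Y$-stable subspaces of $V^a$ with subspaces of $V^a_0$ that are stable under the nilpotent operator $Y^p-a$. So Lemma \ref{lem:nilp} applies again, now with the trivial grading. We conclude by the K\"unneth formula.
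\end{proof}

Let $\FT$ denote the Fourier--Sato transform of monodromic constructible complexes on a complex vector space. We use the following of its properties, for which see \cite{Bry} and \cite[Chapter 6]{Ach}. Suitably shifted, $\FT$ is an equivalence which preserves perverse sheaves and commutes with external products. It takes the constant sheaf to a shift of the skyscraper sheaf at the origin. For a Hessenberg bundle $\cE$, it takes $K_\cE$ to a shift of $K_{\cE^\perp}$. By the decomposition theorem \cite{BBD}, each $K_\cE$ is a sum of shifts of simple perverse sheaves. These are monodromic and $G$-equivariant, and we call them the \emph{constituents} of $K_\cE$.

\begin{lemma}\label{lem:fourier}
Let $P$ be a monodromic perverse sheaf on $E$. Suppose that $\FT P$ is simple, $G$-equivariant and supported on nilpotent elements. Then $P$ is a constituent of $K_{\cS_{\mathbf e}}$ for some $\mathbf e$.
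\end{lemma}
\begin{proof}
By the graded Jordan normal form, $G$ has finitely many nilpotent orbits in $E^*$, and the orbit of $\xi$ is determined by the dimension vectors of the spaces $\ker\xi^j$. The stabiliser of $\xi$ is the unit group of a finite-dimensional algebra, so it is connected. Hence $\FT P=\IC(O)$ for a nilpotent orbit $O$.

Choose $\xi\in O$, and let $\mathbf e$ be the type of the flag $(\ker\xi^j)_j$. Every $(F,\xi')\in\cS^\perp_{\mathbf e}$ satisfies $F_j\subset\ker(\xi')^j$. Equality for all $j$ defines a nonempty open subset of the irreducible variety $\cS_{\mathbf e}^\perp$. This subset is the preimage of $O$, and it maps bijectively onto $O$. It follows that $\IC(O)$ is a constituent of $K_{\cS_{\mathbf e}^\perp}$. Now apply the inverse of $\FT$.
\end{proof}

Each complex $K_\cE$ underlies a complex of mixed Hodge modules \cite{Sai}, which we denote by the same symbol. The next lemma lets us transfer Hodge-theoretic information without using a Fourier transform of Hodge modules.

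\begin{lemma}\label{lem:hom}
Let $\cE_1$ and $\cE_2$ be Hessenberg bundles in the same representation $\mathbb E$. In the constructible derived category, $\Hom(K_{\cE_1},K_{\cE_2}[j])=0$ for odd $j$. Every morphism $K_{\cE_1}\to K_{\cE_2}[2k]$ underlies a morphism $K_{\cE_1}\to K_{\cE_2}[2k](k)$ in the derived category of mixed Hodge modules.
\end{lemma}
\begin{proof}
Put $Z=\cE_1\times_{\mathbb E}\cE_2$ and $e=\dim\cE_2$, and let $\omega_Z$ be the dualising complex. Adjunction and base change give, as in \cite[Section 8.6]{CG},
\[
\RHom(K_{\cE_1},K_{\cE_2})\cong R\Gamma(Z,\omega_Z)[-2e](-e)
\]
in the derived category of mixed Hodge structures.

The variety $Z$ maps to a product of two partial flag varieties. This product has finitely many $G$-orbits, each of which is an affine space bundle over a partial flag variety. Over each orbit, $Z$ is a vector bundle. By (P1) and (P2), $\Ho_c^*(Z)$ is pure Tate. Dualising, we see that the cohomology of $\RHom(K_{\cE_1},K_{\cE_2})$ is pure Tate. This gives the vanishing.

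A bounded complex of mixed Hodge structures is isomorphic to the sum of its shifted cohomology objects. Therefore every Hodge class in
\[
\Ho^{2k}(\RHom(K_{\cE_1},K_{\cE_2}))(k)
\]
lifts to a morphism $K_{\cE_1}\to K_{\cE_2}[2k](k)$. All classes in this space are Hodge classes.
\end{proof}

We now return to the spaces $V$, $W$ and $U$ of Lemma \ref{lem:U}.

\begin{lemma}\label{lem:const}
Let $P$ be a simple $G$-equivariant perverse sheaf on $E\oplus W$ with $P|_U\neq0$. Then $P\cong P'\boxtimes\QQ_W[\dim W]$ for a simple perverse sheaf $P'$ on $E$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:U} and equivariance, $P|_U\cong\chi^*Q[\dim G]$ for a simple perverse sheaf $Q$ on $\Aff^d$. Let $E^\circ\subset E$ be the image of $U$, which is open. Since $\chi$ depends only on $Y$, it factors through the characteristic polynomial map $\chi_E\colon E^\circ\to\Aff^d$.

The map $\chi_E$ is smooth, because $\chi$ is smooth and $U\to E^\circ$ is smooth and surjective. Its fibres are $G$-orbits, so they are connected. Hence $\chi_E^*Q[\dim E-d]$ is a simple perverse sheaf on $E^\circ$. Let $P'$ be its intermediate extension to $E$. Then $P$ and $P'\boxtimes\QQ_W[\dim W]$ are simple perverse sheaves with the same nonzero restriction to $U$. Both are the intermediate extension of this restriction.
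\end{proof}

\begin{proposition}\label{prop:summand}
Let $\cE$ be a Hessenberg bundle in $E\oplus W$ such that the $E^*$-component of every vector in $\cE^\perp$ is nilpotent. There are a finite direct sum
\[
L=\bigoplus_\alpha K_{\cS_{\mathbf e_\alpha}\times W}[2k_\alpha](k_\alpha)
\]
and morphisms $a\colon K_\cE\to L$ and $b\colon L\to K_\cE$ of complexes of mixed Hodge modules, such that $ba$ is the identity on the constructible complex underlying $K_\cE|_U$.
\end{proposition}
\begin{proof}
Write the constructible complex $K_\cE$ as $K'\oplus K''$, where $K''|_U=0$ and every constituent of $K'$ is nonzero on $U$. Let $P$ be a constituent of $K'$. By Lemma \ref{lem:const} we have $P\cong P'\boxtimes\QQ_W[\dim W]$. The sheaf $P'$ is monodromic because $P$ is, and
\[
\FT P\cong\FT P'\boxtimes\QQ_{\{0\}}.
\]
The left hand side is a constituent of $K_{\cE^\perp}$. By the hypothesis on $\cE^\perp$, the sheaf $\FT P'$ is therefore simple, equivariant and supported on nilpotent elements. Lemma \ref{lem:fourier} shows that $P$ is a constituent of $K_{\cS_{\mathbf e}\times W}$ for some $\mathbf e$.

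It follows that $K'$ is a direct summand of a finite sum $\bigoplus_\alpha K_{\cS_{\mathbf e_\alpha}\times W}[j_\alpha]$. Thus there are morphisms $a$ from $K_\cE$ to this sum, and $b$ in the other direction, such that $ba$ is the projector onto $K'$. Each $\cS_{\mathbf e_\alpha}\times W$ is a Hessenberg bundle in $E\oplus W$. By Lemma \ref{lem:hom}, the components of $a$ and $b$ with $j_\alpha$ odd are zero, so these terms can be omitted. By the same lemma, the remaining components lift to mixed Hodge modules with the stated twists.
\end{proof}

\begin{theorem}\label{thm:graded}
Let $f$ satisfy \eqref{hyp}. For every $h$, the cohomology of $G_h(f)$ is pure Tate. In particular, so is the cohomology of $X_N^{\mathrm{gr}}(f)$ for every $N$.
\end{theorem}
\begin{proof}
We may assume that $G_h(f)$ is nonempty. By Proposition \ref{prop:model}, we can apply Proposition \ref{prop:summand} to $\cE_h$. Take stalks at $(Y_f,\tau)\in U$ and use proper base change. We find that $\Ho^j(G_h(f))$ is a direct summand, as a mixed Hodge structure, of
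\[
\bigoplus_\alpha\Ho^{j+2k_\alpha}\bigl(\pi^{-1}_{\cS_{\mathbf e_\alpha}}(Y_f)\bigr)(k_\alpha).
\]
By Lemma \ref{lem:stable}, this is zero for odd $j$, and is a sum of copies of $\QQ(-j/2)$ for even $j$.
\end{proof}

For an ideal $I\subset R$, let $\ini(I)$ be the graded ideal spanned by the top degree parts of the elements of $I$. It is the limit of $I$ as $t\to0$ under the action of $\Gm$. By (P3), applied to the Hilbert--Chow morphism, the sets
\[
H_h=\{I\in\Hilb^N(\Aff^2)\mid\ini(I)\in G_h\}
\]
stratify the Hilbert scheme, and $H_h\to G_h$ is an affine space bundle. For nonempty $G_h$ we put
\[
c_h=\dim H_h-\dim G_h+\sum_{k<D}(\dim R_k-h(k)).
\]

\begin{theorem}\label{thm:total}
Let $f$ satisfy \eqref{hyp}. There are isomorphisms of mixed Hodge structures
\[
\Ho^j_c(\cH_N(f))\cong\bigoplus_h\Ho^{j-2c_h}(G_h(f))(-c_h).
\]
In particular $\Ho_c^*(\cH_N(f))$ is pure Tate, and the weight polynomial of $\cH_N(f)$ has nonnegative coefficients.
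\end{theorem}
\begin{proof}
Let $\cH_h\subset\cH_N(f)$ be the preimage of $H_h$. For $I\in H_h$, taking the part of degree $D$ gives an exact sequence
\[
0\to I\cap R_{<D}\to I\cap R_{\leq D}\to\ini(I)_D\to0.
\]
The dimensions of these spaces depend only on $h$, so this is an exact sequence of vector bundles on $H_h$. The first has rank $\sum_{k<D}(\dim R_k-h(k))$.

It follows that $\cH_h$ is a torsor under the first bundle over the locus where $f\in\ini(I)$. That locus is the restriction of the affine space bundle $H_h\to G_h$ to the projective variety $G_h(f)$. By (P2),
\[
\Ho_c^j(\cH_h)\cong\Ho^{j-2c_h}(G_h(f))(-c_h).
\]
These groups are pure Tate by Theorem \ref{thm:graded}, and (P1) completes the proof.
\end{proof}

\begin{remark}
Purity is not a general property of the fibres of Hessenberg bundles. For example, the intersections of a fixed smooth quadric in $\mathbb P^3$ with a second quadric are the fibres of such a bundle for $\mathrm{SO}_4$. One of them is a nodal curve of arithmetic genus one, whose first cohomology has weight zero.
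\end{remark}

\section{Betti numbers}

We first take $p=q=1$. Then $f$ is a product of $n$ linear forms, and \eqref{hyp} always holds. Let $\mathbf m=(m_1,\ldots,m_r)$ be the partition of $n$ formed by the multiplicities of the distinct factors, and let $S_{\mathbf m}=S_{m_1}\times\cdots\times S_{m_r}\subset S_n$. Fix a form $f_0$ of degree $n$ without repeated factors.

\begin{theorem}\label{thm:inv}
As $f_0$ varies among monic forms without repeated factors, the groups $M_h^j=\Ho^j(G_h(f_0))$ form a local system whose monodromy factors through $S_n$. For every form $f$ with multiplicities $\mathbf m$,
\[
\Ho^j(G_h(f))\cong(M_h^j)^{S_{\mathbf m}}.
\]
\end{theorem}
\begin{proof}
Identify the space of monic forms with $\Aff^n/S_n$, and let $\nu\colon\Aff^n\to\Aff^n/S_n$ be the quotient map. Restrict all complexes along $f\mapsto(Y_f,\tau)$.

A flag of submodules of the cyclic module $\CC[y]/(f(1,y))$ is the same as an ordered factorisation of $f(1,y)$ into monic polynomials. Hence $K_{\cS_{\mathbf e}\times W}$ restricts to the direct image of the constant sheaf under the finite map $\Aff^n/S_{\mathbf e}\to\Aff^n/S_n$. This is the summand $(\nu_*\QQ)^{S_{\mathbf e}}$ of $\nu_*\QQ$. By Proposition \ref{prop:summand}, the $j$th cohomology sheaf of the restriction of $K_{\cE_h}$ is a direct summand of a finite sum of copies of $\nu_*\QQ$.

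Since $\Aff^n$ is smooth, $\nu_*\QQ$ is the underived direct image of its restriction to the complement of the discriminant. There it is the local system attached to the regular representation of $S_n$. So $\End(\nu_*\QQ)=\QQ[S_n]$, and every direct summand as above has the form $(\nu_*\QQ\otimes M)^{S_n}$ for a representation $M$ of $S_n$. Its stalk at a form with multiplicities $\mathbf m$ is
\[
(\QQ[S_n/S_{\mathbf m}]\otimes M)^{S_n}\cong M^{S_{\mathbf m}}.
\]
Taking $\mathbf m=(1^n)$ identifies $M$ with $M_h^j$.
\end{proof}

For a partition $\lambda$ of $n$, let $S^\lambda$ be the corresponding irreducible representation, and define
\[
P_{N,\lambda}(t)=\sum_{h}\sum_k\,[M_h^{2k}:S^\lambda]\,t^{k+c_h}\in\ZZ_{\geq0}[t],
\]
where $h$ runs over the Hilbert functions with sum $N$. The dimension of $(S^\lambda)^{S_{\mathbf m}}$ is the Kostka number $K_{\lambda\mathbf m}$. Theorems \ref{thm:total} and \ref{thm:inv} therefore give the following formula.

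\begin{corollary}\label{cor:betti}
For every binary form $f$ of degree $n$ with multiplicities $\mathbf m$,
\[
\sum_k\dim\Ho_c^{2k}(\cH_N(f))\,t^k=\sum_{\lambda\vdash n}K_{\lambda\mathbf m}P_{N,\lambda}(t).
\]
In particular, these Betti numbers depend only on $N$ and $\mathbf m$, and they weakly decrease as $\mathbf m$ increases in the dominance order.
\end{corollary}

\begin{example}
Take $n=3$ and $h=(1,2,3,2,1)$. By Proposition \ref{prop:model}, $G_h(f)$ is the variety of complete flags $J_3\subset J_4\subset\CC^3$ with $Y_fJ_3\subset J_4$. For reduced $f$ this is the del Pezzo surface of degree six, and $M_h^2$ is the sum of the trivial representation and the three-dimensional permutation representation. The even Betti numbers of $G_h(f)$ are therefore $(1,4,1)$, $(1,3,1)$ and $(1,2,1)$ for $\mathbf m=(1,1,1)$, $(2,1)$ and $(3)$ respectively. In the last case $G_h(f)$ is the Peterson surface, which is singular.
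\end{example}

We finish with the consequence for the punctual Hilbert scheme, again allowing arbitrary $p$ and $q$.

\begin{corollary}\label{cor:equiv}
Let $f$ satisfy \eqref{hyp}. The Euler characteristic of $X_N(f)$ equals $\dim\Ho_c^*(\cH_N(f))$, and the following conditions are equivalent.
\begin{enumerate}
\item $\Ho^*(X_N(f))$ is pure.
\item $\Ho^j(X_N(f))=0$ for all odd $j$.
\item $\Ho^*(X_N(f))$ is pure Tate.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $X=X_N(f)$ and $T=\Gm$, so that $X^T=X_N^{\mathrm{gr}}(f)$. The first assertion follows from $\chi(X)=\chi(X^T)$ and Theorems \ref{thm:graded} and \ref{thm:total}. Condition (3) clearly implies (1) and (2).

For the converse, write $\Ho_T^*(\mathrm{pt})=\QQ[u]$ and consider the Gysin sequence of mixed Hodge structures
\[
\cdots\to\Ho_T^{j-2}(X)(-1)\xrightarrow{\ u\ }\Ho_T^j(X)\to\Ho^j(X)\xrightarrow{\ \delta\ }\Ho_T^{j-1}(X)(-1)\to\cdots.
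\]
Under (1), induction on $j$ shows that $\Ho_T^j(X)$ has weight $j$, so $\delta$ vanishes for reasons of weight. Under (2), induction shows that $\Ho_T^j(X)=0$ for odd $j$, so $\delta$ vanishes for reasons of parity. In either case $\Ho_T^*(X)$ has no $u$-torsion and surjects onto $\Ho^*(X)$. By the localisation theorem, it embeds in $\Ho^*(X^T)\otimes\QQ[u]$, which is pure Tate by Theorem \ref{thm:graded}. Hence $\Ho^*(X)$ is pure Tate.
\end{proof}

\begin{remark}
The formula of Theorem \ref{thm:inv} does not extend to $X_N(f)$ itself. For the node, $X_4(xy)$ is a chain of three projective lines. For the double line, $X_4(y^2)$ contains the two-parameter family of ideals $(y^2,\,x^2+axy+by)$. It therefore has nonzero cohomology in a degree where the cohomology of $X_4(xy)$ vanishes. So a proof that the conditions of Corollary \ref{cor:equiv} hold cannot come from an invariant cycle formula of this kind.
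\end{remark}

\end{document}
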